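# Bound-spinon energies in the quantum Ising chain beyond the two-fermion approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the infinite ferromagnetic Ising chain with transverse field $0<h_x<1$ and a weak longitudinal field $h_z$. We prove that, below the four-kink threshold, the spectrum of the full Hamiltonian at fixed quasimomentum is discrete, and we determine it with a uniform error $o(h_z^2)$. To this accuracy, all multi-fermion effects reduce to renormalizations of the kink dispersion law and of the string tension, for which exact expressions are given. When the relative motion of the kinks has two turning points, we obtain a closed second-order quantization rule. It contains both the low-energy and the semiclassical expansions.

## 1. Introduction

A weak magnetic field binds the kinks of the ordered Ising model into pairs. For the Ising field theory (IFT), McCoy and Wu [1] expressed the masses of the lightest pairs through the zeros $-z_n$ of the Airy function. Fonseca and Zamolodchikov [2] continued the expansion by means of a two-fermion Bethe–Salpeter equation. With unit kink mass and string tension $\chi$, this equation gives

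$$M_n=2+z_n\chi^{2/3}-\frac{z_n^2}{20}\chi^{4/3}+\Big(\frac{11z_n^3}{1400}-\frac{57}{280}\Big)\chi^2+\dots \tag{1}$$

States with four or more fermions first contribute at order $\chi^2$. These contributions, and the semiclassical expansion for large $n$, were studied in [2,3] with the help of Lorentz invariance.

Rutkevich [4] treated the spin chain away from criticality, where the pairs are called bound-spinons. He projected the Hamiltonian onto two-fermion states, dropped the short-range part of the interaction, and found the leading small-field behavior in eight regimes. Multi-fermion corrections were left as an open problem. This description has since been applied to quenches [5] and to quantum simulation [6], and has been extended to the XXZ chain [7]. We know of no bound on the error of the projection, and of no calculation of the multi-fermion corrections on the lattice at general $h_x$.

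The nearest rigorous results concern other quantities. Ioffe, Ott, Shlosman and Velenik [8] proved an Airy-type scaling limit for a single Ising interface pressed against a wall. Jiang and Klausen [9] proved that the masses below the two-particle threshold are isolated in IFT at the critical temperature. Yin and Lucas [10] proved that a false vacuum decays nonperturbatively slowly.

Our aim is to derive the bound-spinon spectrum from the full Hamiltonian, with proofs, through second order in $h_z$ and for every $0<h_x<1$. We borrow two general tools: the spectral flow [11–13], and the relative bounds used in proofs of gap stability [14]. The new step is to combine them with the spin-flip symmetry. This separates the confining part of the perturbation from a remainder controlled by the number of kinks.

Section 2 describes the model, and Section 3 states the results. Section 4 transforms the Hamiltonian so that its ground state becomes a product state. Section 5 computes its two-kink block, and Section 6 eliminates the other blocks. Section 7 solves the two-body problem. Section 8 discusses what remains open.

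## 2. Ising chain in a skew field

We write $g=h_x\in(0,1)$ and $h=h_z$, so that

$$\mathcal H=-\sum_j\big(\sigma^z_j\sigma^z_{j+1}+g\,\sigma^x_j+h\,\sigma^z_j\big). \tag{2}$$

For $h\ge0$, let $\varrho_h$ be the limit of the ground states of finite chains whose boundary spins are fixed up. Put $\sigma(h)=\varrho_h(\sigma_0^z)$ and $\bar\sigma=\sigma(0)=(1-g^2)^{1/8}$.

Let $H\geq 0$ be the Hamiltonian in the GNS Hilbert space of $\varrho_h$. We shall see that, for small $h>0$, its restriction to the complement of the vacuum is a direct integral of operators $H(\Theta)$ depending continuously on the quasimomentum $\Theta\in[-\pi,\pi]$. Their min–max values are denoted by $E_1(\Theta)\le E_2(\Theta)\le\dots$

Kinks are fermions $c_b$ on the bonds $b\in\mathbb Z+\frac12$:

$$\sigma^z_j=\prod_{b<j}(1-2c_b^\dagger c_b),\qquad \sigma^x_j=(c^\dagger_{j-1/2}-c_{j-1/2})(c^\dagger_{j+1/2}+c_{j+1/2}). \tag{3}$$

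The Fock vacuum $\Omega$ has all spins up. The even subspace $\mathcal F$ is spanned by configurations with finitely many down spins. We write $N$ for the number of kinks and $M$ for the number of down spins. The projectors onto $N=2$ and $N\ge4$ are $P$ and $Q$.

The Bogoliubov rotation $\beta$ by the angle $\varphi=\frac12\arg(1-ge^{i\theta})$ takes the Hamiltonian at $h=0$, up to a constant, to

$$T=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\omega(\theta)c^\dagger(\theta)c(\theta),\qquad \omega(\theta)=\sqrt{m^2+16g\sin^2(\theta/2)},\quad m=2(1-g). \tag{4}$$

The physical kink operators are $a_b=\beta^{-1}(c_b)$. Minkowski's inequality and $\omega\le4$ give

$$\sum_{i=1}^l\omega(\theta_i)\ge\sqrt{\omega(\theta)^2+8m^2}\ge\omega(\theta)+\frac{m^2}2,\qquad \theta=\sum_i\theta_i,\quad l\ge3. \tag{5}$$

At fixed $\Theta$, a two-kink state is an odd function of the separation $x\in\mathbb Z$, or equivalently of the relative momentum $\theta$. Its kinetic energy is

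$$\epsilon(\theta)=\omega_++\omega_-,\qquad \omega_\pm=\omega(\Theta/2\pm\theta).$$

In $(0,\pi)$, the derivative $\epsilon'$ vanishes only where $g\cos\theta=\cos(\Theta/2)$. Thus $\epsilon$ has one nondegenerate well for $|\Theta|<\Theta_m=2\arccos g$, and two wells for $|\Theta|>\Theta_m$ [4].

Let $E_{\rm th}(\Theta)$ be the least energy of $4,6,\dots$ free kinks with total momentum $\Theta$. It is continuous in $\Theta$, and by (5) it exceeds $\min\epsilon$ by at least $m^2/2$.

We need the known form factors of the spin [15,4]. Let $\mathsf s_j$ be multiplication by $\operatorname{sgn}(b-j)$ in the one-kink space. Then

$$P\beta(\sigma_j^z)P=\bar\sigma\big(D_j\otimes D_j+|\Phi_j\rangle\langle\Phi_j|\big),\qquad D_j\pm\Phi_j=\omega^{\pm1/2}\,\mathsf s_j\,\omega^{\mp1/2}. \tag{6}$$

Here the antisymmetric matrix $\Phi_j$ is read as a two-kink wave function. The first formula is Wick's rule. The second is the unique solution of the Wiener–Hopf equations $D_j=e^{\pm i\varphi}\mathsf s_je^{\mp i\varphi}(1\pm\Phi_j)$, which express $\sigma^z_jc_b\sigma^z_j=\operatorname{sgn}(b-j)c_b$.

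We take all kernels with respect to $d\theta'/2\pi$. The kernel of $\mathsf s_0$ is the principal value of $-i/\sin\frac{\theta-\theta'}2$. Since $\sum_j(1-\mathsf s_j\otimes\mathsf s_j)=2|x|$, summing (6) over $j$ gives

$$\sum_jP\big[\bar\sigma-\beta(\sigma^z_j)\big]P=2\bar\sigma\,(|x|+R). \tag{7}$$

The kernel of $|x|$ is the finite part of $-1/(2\sin^2\frac{\theta-\theta'}2)$. The operator $R$ has the smooth kernel

$$R(\theta,\theta')=\frac{1}{2\sin^2\frac{\theta-\theta'}2}\Big[1-\prod_\pm\frac{\omega_\pm+\tilde\omega_\pm}{2\sqrt{\omega_\pm\tilde\omega_\pm}}\Big]-\frac{(\omega_+-\omega_-)(\tilde\omega_+-\tilde\omega_-)}{16\sin^2\frac\Theta2\,\sqrt{\omega_+\omega_-\tilde\omega_+\tilde\omega_-}}, \tag{8}$$

where $\tilde\omega_\pm=\omega(\Theta/2\pm\theta')$. Values at $\Theta=0$ are understood as limits. The two-fermion approximation of [4] replaces $H(\Theta)$ by $\epsilon+2\bar\sigma h(|x|+R)$.

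## 3. Energy spectrum of bound-spinons

For an observable $O$ that is even under the global spin flip, define its connected average in a one-kink state at $h=0$. We apply it to the commutator of two spins:

$$\langle O\rangle_\theta=\sum_{b,b'}e^{-i\theta(b-b')}\varrho_0\big(a_b[O,a^\dagger_{b'}]\big),\qquad C_\theta(t)=\Big\langle i\sum_j[\sigma^z_0(t),\sigma^z_j]\Big\rangle_\theta . \tag{9}$$

The time evolution here is that of the free chain. The *kink self-energy* is

$$\Sigma(\theta)=-\frac12\ \mathop{\rm f.p.}_{s\to0+}\int_0^\infty e^{-st}C_\theta(t)\,dt, \tag{10}$$

where f.p. denotes the limit after negative powers of $s$ are discarded. In Section 5 we show that $\Sigma$ exists and is smooth and even, and that for small $g$

$$\Sigma(\theta)=\tfrac14g^2\cos^2\theta+O(g^3). \tag{11}$$

The magnetization $\sigma(h)$ will be shown to be smooth for $h\ge0$. Define the renormalized string tension and kinetic energy by

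$$\chi=2\bar\sigma h+\tfrac13\sigma''(0)h^3,\qquad \epsilon_h(\theta)=\epsilon(\theta)+h^2\big[\Sigma(\Theta/2+\theta)+\Sigma(\Theta/2-\theta)\big].$$

Let $\lambda_1(\Theta)\le\lambda_2(\Theta)\le\dots$ be the eigenvalues, on odd functions, of

$$\mathcal B=\epsilon_h(\theta)+\chi\,(|x|+R). \tag{12}$$

**Theorem 1.** *Fix $0<g<1$ and $\delta>0$. For all sufficiently small $h>0$ and all $\Theta$, the spectrum of $H(\Theta)$ below $E_{\rm th}(\Theta)-\delta$ is discrete. Whenever $E_n(\Theta)$ or $\lambda_n(\Theta)$ lies below this level,*

$$E_n(\Theta)=\lambda_n(\Theta)+o(h^2), \tag{13}$$

*uniformly in $n$ and $\Theta$.*

The theorem covers a number of levels of order $1/h$, which is why the $h^3$ term of $\chi$ is kept. It implies that the two-fermion approximation has a uniform error $O(h^2)$.

Suppose now that $\epsilon_h(0)<E<\epsilon_h(\pi)$, and let $\theta_a\in(0,\pi)$ solve $\epsilon_h(\theta_a)=E$. Define $\zeta(E)$, $J$ and $\mathcal S(E)$ by

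$$\frac23\zeta^{3/2}=\int_0^{\theta_a}[E-\epsilon_h(\theta)]\,d\theta,\qquad \mathcal S=\frac{J(\theta_a)}{\sqrt\zeta}-\frac5{48\zeta^2}, \tag{14}$$

$$J(\theta)=\frac1{2\epsilon_h'(\theta)}\Big[\frac{(\log\epsilon_h')''}{12}+\frac1{2\sin^2\theta}-\frac16+R(\theta,\theta)-R(\theta,-\theta)\Big]. \tag{15}$$

For $|\Theta|<\Theta_m$, the singularities of $\mathcal S$ at $\zeta=0$ cancel.

**Theorem 2.** *Fix $g$, $\Theta$ and $\delta>0$. Consider the levels $E_n\le\min\{\epsilon(\pi),E_{\rm th}(\Theta)\}-\delta$. If $|\Theta|\ge\Theta_m$, require also $E_n\ge\epsilon(0)+\delta$. Uniformly over these levels,*

$$\zeta(E_n)=\chi^{2/3}z_n+\chi^2\mathcal S(E_n)+o(h^2). \tag{16}$$

When $\zeta$ stays away from zero, (16) is the Bohr–Sommerfeld rule with its first correction:

$$\int_0^{\theta_a}[E_n-\epsilon_h(\theta)]\,d\theta=\pi\chi\Big(n-\frac14\Big)+\chi^2J(\theta_a)+o(h^2). \tag{17}$$

For fixed $n$ and $|\Theta|<\Theta_m$, it gives the low-energy expansion

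$$\begin{aligned}E_n(\Theta)={}&2\omega(\Theta/2)+e_2^{1/3}z_n\chi^{2/3}+\frac{e_4z_n^2}{5e_2^{4/3}}\chi^{4/3}\\&+\Big[\frac{e_6(z_n^3+4)}{7e_2^2}-\frac{e_4^2(4z_n^3+10)}{25e_2^3}+\frac r{2e_2}\Big]\chi^2+2h^2\Sigma(\Theta/2)+o(h^2).\end{aligned} \tag{18}$$

Here $e_k=2\omega^{(k)}(\Theta/2)/k!$. With $\ell_k=(\log\omega)^{(k)}(\Theta/2)$, the remaining coefficient is

$$r=\frac1{60}+\partial_\theta\partial_{\theta'}R(0,0)=\frac1{60}-\frac{\ell_2^2}4-\frac{\ell_1\ell_3}6+\frac{\ell_1^2+\ell_1^4}{12}-\frac{\ell_1^2}{4\sin^2(\Theta/2)}. \tag{19}$$

The first two terms of (18), and (17) to order $h$, are the predictions of [4]. The term $2h^2\Sigma$ is absent from the two-fermion approximation. By (11), the error $O(h^2)$ of that approximation cannot in general be improved.

Two limits serve as checks of (18).

- Take $\omega=\sqrt{1+\theta^2}$ and $\Theta=0$, and omit $\Sigma$ and the lattice term $1/60$. Then $e_2=1$, $e_4=-\frac14$, $e_6=\frac18$, $r=-\frac12$, and (18) reproduces (1).
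- In the first toy model of [4], take $\epsilon=-2\cos\theta$ and $R=0$. The bracket in (18) equals $(10-z_n^3)/1400$, in agreement with the expansion of Bessel zeros of large order [16].

## 4. Dressing of the vacuum

Below, constants may depend on $g$ and $\delta$, but not on $h$.

### 4.1. A uniform gap

We first show that finite chains with boundary spins up have a gap of at least $2m$ for every $h\ge0$.

At $h=0$, the one-fermion energies are twice the singular values of a bidiagonal matrix with entries $1$ and $-g$. They are therefore at least $m$. The fermionic ground state is even, by continuity from $g=0$, and only even states occur. This gives the claim at $h=0$.

For $h>0$ we use an argument going back to Lebowitz and Simon [17]. The ground state $\psi$ is unique and strictly positive in the $\sigma^z$ basis. By the Trotter formula, its imaginary-time correlations are limits of those of classical ferromagnets in nonnegative fields. The GHS inequality [18] says that truncated two-point functions decrease with the field. Hence

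$$\langle\sigma^z_i;\sigma^z_j(\tau)\rangle_h\le\langle\sigma^z_i;\sigma^z_j(\tau)\rangle_0\le e^{-2m\tau}.$$

For any real function $F$ of the spins, the functions $C\sum_j\sigma^z_j\pm F$ are increasing when $C$ is large. By the FKG inequality [18], increasing functions are positively correlated. This gives

$$\langle F;F(\tau)\rangle_h\le C^2\sum_{i,j}\langle\sigma^z_i;\sigma^z_j(\tau)\rangle_h.$$

The vectors $F\psi$ span the Hilbert space, so the gap is at least $2m$. The bound passes to the GNS Hamiltonian of a limiting state, whose vacuum is therefore unique.

### 4.2. The spectral flow

Let $\mathcal A$ be the Fréchet algebra of spin observables for which all the norms

$$\|A\|_p=\|A\|+\sup_l(1+l)^p\|A-A^{[l]}\|$$

are finite. Here $A^{[l]}$ is the normalized partial trace over the sites outside $[-l,l]$. Write $A_j$ for the translates of $A$, and put $\mathrm{ad}_AB=\sum_j[A_j,B]$ and $\mathcal L_h=[\mathcal H,\,\cdot\,]$.

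We use three standard consequences of the Lieb–Robinson bound and Duhamel's formula [12,13].

1. The map $(A,B)\mapsto\mathrm{ad}_AB$ is continuous on $\mathcal A$.
2. The element $e^{it\mathcal L_h}A$ is smooth in $(g,h)$. Its norms, and those of its derivatives, grow at most polynomially in $t$.
3. For a smooth self-adjoint path $\kappa(s)\in\mathcal A$, the equation $\partial_s\alpha_s=-i\alpha_s\,\mathrm{ad}_{\kappa(s)}$ defines automorphisms of $\mathcal A$. They are smooth in $s$ and commute with translations.

For $f(E)=\int\check f(t)e^{iEt}dt$, put $f(\mathcal L_h)=\int\check f(t)e^{it\mathcal L_h}dt$. Let $\gamma=\min(\delta/8,m^2/2)$. Choose a real even $w\in C_c^\infty(-\gamma,\gamma)$ that equals $1$ near zero, and set $k(E)=i[1-w(E)]/E$. The function $\check k$ is real, odd, bounded and rapidly decreasing.

The theorem of [12] concerns a smooth path of finite-range Hamiltonians whose finite-volume ground states have a uniform gap larger than $\gamma$. It states that the limiting ground states are transported by the flow in item 3. The generator $\kappa$ is $k(\mathcal L)$ applied to the derivative of the energy density. By Section 4.1, we may apply it along two paths.

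First raise the transverse field from $0$ to $g$ at $h=0$. The generator is quadratic in fermions. Since $k(0)=0$, it contains only pair terms, and the flow is the rotation $\beta$. In particular, $\beta$ preserves $\mathcal A$.

Next vary $h$. Put

$$y=-\sigma^z_0,\qquad \kappa(h)=k(\mathcal L_h)y,\qquad \partial_h\alpha_h=-i\alpha_h\,\mathrm{ad}_{\kappa(h)},\qquad \alpha_0=\beta .$$

These definitions make sense for both signs of $h$. For $h\ge0$ the theorem gives $\varrho_h(A)=\langle\Omega,\alpha_h(A)\Omega\rangle$. Thus $H$ acts in $\mathcal F$, with the usual translations. The subspace $\mathcal A\Omega$ is invariant under the dynamics, so it is a core. On it, $HB\Omega=(\alpha_h\mathcal L_h\alpha_h^{-1}B)\Omega$.

Differentiation gives $\partial_h(\alpha_h\mathcal L_h\alpha_h^{-1})=\mathrm{ad}_{v(h)}$, where

$$v(h)=\alpha_h\big(y+i\mathcal L_h\kappa(h)\big)=\alpha_h\big(w(\mathcal L_h)y\big). \tag{20}$$

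For $h\ge0$, the gap implies $v(h)\Omega=-\sigma(h)\Omega$. In particular, $\sigma(h)$ is smooth. If $A\Omega=a_+\Omega$, write $\widehat A=\sum_j(A_j-a_+)$; this sum converges on $\mathcal A\Omega$. We obtain the exact formula

$$H=T+\int_0^h\widehat{v(s)}\,ds . \tag{21}$$

### 4.3. Separation of the confining term

Let $\bar\Omega$ be the product state with all spins down. For self-adjoint $A\in\mathcal A$, the following inequalities of quadratic forms hold:

$$A\Omega=a_+\Omega\quad\Longrightarrow\quad\pm\widehat A\le C\|A\|_3\,M, \tag{22}$$

$$A\Omega=a_+\Omega,\ \ A\bar\Omega=a_-\bar\Omega\quad\Longrightarrow\quad\widehat A=(a_--a_+)M+W,\quad \pm W\le C\|A\|_3\,N. \tag{23}$$

To prove (22), assume $a_+=0$, and let $\Pi_l$ project onto all spins up in $[-l,l]$. Then $\|A^{[l]}\Pi_l\|=\|A^{[l]}\Omega\|\le\|A-A^{[l]}\|$. Hence $(1-\Pi_l)A^{[l]}(1-\Pi_l)$ differs from $A$ by at most $3\|A-A^{[l]}\|$. Taking successive differences, we get

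$$A=\sum_{l\geq0}B^{(l)},\qquad B^{(l)}\Pi_l=0,\qquad \|B^{(l)}\|\le C_p\|A\|_p(1+l)^{-p}, \tag{24}$$

with $B^{(l)}$ self-adjoint and supported in $[-l,l]$. The projector $1-\Pi_l$ is bounded by the number of down spins in this interval. Therefore $\pm\sum_jB^{(l)}_j\le(2l+1)\|B^{(l)}\|M$, and summation over $l$ gives (22).

For (23), repeat the argument with $A-a_+-(a_--a_+)(1-\sigma_0^z)/2$. Now let $\Pi_l$ project onto the two constant configurations in $[-l,l]$. Then $1-\Pi_l$ is bounded by the number of kinks in the interval, which proves (23).

We apply these bounds to the Taylor expansion in $\mathcal A$,

$$\int_0^hv(s)\,ds=hv_1+h^2v_2+h^3v_3+O(h^4).$$

For $h\ge0$ the left side has the eigenvector $\Omega$. So does every $v_l$, and so does the remainder.

The spin flip sends $v(h)$ to $-v(-h)$, and hence $v_l$ to $(-1)^lv_l$. It follows that **each $v_l$ also has the eigenvector $\bar\Omega$**, with $a_-=(-1)^la_+$. For $l=1,2,3$, the differences $a_--a_+$ equal $2\bar\sigma$, $0$ and $\sigma''(0)/3$.

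Use (23) for the coefficients and (22) for the remainder. Since $T\ge mN$, the result is

$$H'=T+\chi M+hW_1+h^2W_2,\qquad \pm W_l\le CN,\qquad \pm(H-H')\le Ch^3(N+hM)\le C'h^3H'. \tag{25}$$

For small $h>0$, both $H$ and $H'$ have the form domain of $M$.

Translations act freely on nonempty configurations. We obtain the fibers $H(\Theta)$ by a Fourier transform in the position of the leftmost down spin. A term $B_j^{(l)}$ in (24) moves this spin by at most $2l$. Hence $M^{-1/2}\widehat AM^{-1/2}$ has fibers given by a norm-convergent sum of trigonometric polynomials in $\Theta$. All the forms in (25) are therefore continuous in $\Theta$, and (25) holds in every fiber.

By the min–max principle, the bounded levels of $H(\Theta)$ and $H'(\Theta)$ differ by $O(h^3)$.

## 5. The two-kink sector

### 5.1. First order

By (20),

$$v_1=\int\check w(t)\,e^{itT}\beta(y)e^{-itT}dt .$$

This operator changes the value of $T$ by less than $\gamma$. The sum $\widehat v_1=2\bar\sigma M+W_1$ also conserves momentum. Applying it to smooth two-kink wave packets with narrow momentum support, and using continuity in $\Theta$, we find in every fiber

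$$QW_1\phi=0\quad\text{if }\phi=P\phi\text{ is supported where }\epsilon<E_{\rm th}-\gamma. \tag{26}$$

In the two-kink block, the time integral multiplies the kernel $\mathcal G$ of $|x|+R$ in (7) by $w(\epsilon(\theta)-\epsilon(\theta'))$. The sum over $j$ may be interchanged with the integral because wave packets spread only polynomially in time. Thus

$$PW_1P=2\bar\sigma\big(R-[\epsilon,S]\big),\qquad S(\theta,\theta')=\frac{1-w(\epsilon(\theta)-\epsilon(\theta'))}{\epsilon(\theta)-\epsilon(\theta')}\,\mathcal G(\theta,\theta'). \tag{27}$$

The kernel $S$ is real and antisymmetric. It is smooth because $w=1$ near zero.

### 5.2. Second order

We next prove that

$$PW_2P=\Sigma(\Theta/2+\theta)+\Sigma(\Theta/2-\theta)+K_2, \tag{28}$$

where $K_2$ has a kernel that is smooth uniformly in $\Theta$.

The element $v_2$ is even under the flip. Its terms $B^{(l)}$ in the proof of (23) are therefore even polynomials in the fermions with $|b|\le l+\frac12$. Put them in normal order. Only the monomials $c^\dagger c$ and $c^\dagger c^\dagger cc$ contribute to the two-kink block, and their coefficients are $O(\|B^{(l)}\|)$.

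After summation over $l$ and $j$, the quartic terms give a matrix that decreases rapidly in both separations $x,x'$. This is $K_2$. The quadratic terms add the smooth function $\langle\beta^{-1}v_2\rangle_\theta$ to the energy of each kink. It remains to identify this function with (10).

The summand in (9) equals $\varrho_0(\{a_b,[O,a_{b'}^\dagger]\})$, so it decreases rapidly in $b$ and $b'$. Hence $\langle\cdot\rangle_\theta$ is a continuous functional. It is invariant under space and time translations. Consequently:

- $\langle\mathcal L_0O\rangle_\theta=0$;
- $\langle\mathrm{ad}_AB\rangle_\theta=-\langle\mathrm{ad}_BA\rangle_\theta$;
- an even function of $\mathcal L_0$ may be moved from $A$ to $B$ in $\langle\mathrm{ad}_AB\rangle_\theta$.

Differentiating (20) at $h=0$ gives

$$2\beta^{-1}v_2=-i\,\mathrm{ad}_{\kappa(0)}\,w(\mathcal L_0)y+i\,\mathrm{ad}_y\kappa(0)+i\mathcal L_0\kappa'(0).$$

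With $q=(1+w)k=i(1-w^2)/E$, the three rules yield

$$\langle\beta^{-1}v_2\rangle_\theta=\frac i2\big\langle\mathrm{ad}_y\,q(\mathcal L_0)y\big\rangle_\theta=-\frac12\int\check q(t)\,C_\theta(t)\,dt. \tag{29}$$

We claim that the Fourier transform of $C_\theta$ vanishes for $0<|E|<m^2/2$. Let $f$ be a test function supported in this set, and put $A=\beta(f(\mathcal L_0)y)$. By the gap and the flip symmetry, $A$ and $A^\dagger$ annihilate both $\Omega$ and $\bar\Omega$. So $\sum_jA_j\psi$ converges absolutely for every smooth one-kink packet $\psi$.

This sum conserves momentum and changes $T$ by an amount in the support of $f$. By (5) there is no such final state, so the sum vanishes. The same holds for $A^\dagger$. It also holds with $f$ replaced by an even test function $f_1$, supported in the same set and equal to $1$ on the support of $f$. Therefore

$$\int\check f\,C_\theta\,dt=-i\big\langle\mathrm{ad}_{f_1(\mathcal L_0)y}\,f(\mathcal L_0)y\big\rangle_\theta=0,$$

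as claimed.

It follows that $C_\theta$ is a polynomial in $t$ plus a function $C^{(1)}$ whose spectrum lies in $|E|\ge m^2/2$. The polynomial contributes only negative powers of $s$ to the integral in (10).

The function $\check q*C_\theta$ is the antiderivative of $C^{(1)}$ with the same spectral gap. All further antiderivatives with this gap are bounded by one fixed power of $t$. Repeated integration by parts then gives

$$\lim_{s\to0+}\int_0^\infty e^{-st}C^{(1)}dt=-(\check q*C_\theta)(0)=\int\check q\,C_\theta\,dt.$$

Thus (29) equals $\Sigma(\theta)$ for every admissible $w$, and (28) is proved. Reflection symmetry shows that $\Sigma$ is even.

### 5.3. Small transverse field

To obtain (11), expand (29) in $g$ with $w$ fixed. Let $X^+$ be the part of $\sigma_0^x$ that creates two kinks, and put $Y=\frac12X^+\sigma^z_0$. Then

$$\beta(y)=y+g(Y+Y^\dagger)+O(g^2).$$

Since $q$ vanishes near zero, we may replace the first $y$ in (29) by $(1-w_1)(\mathcal L_0)y$, where $w_1$ is a narrower filter. Both factors now have the form $f(\mathcal L_0)y$, with $f$ divisible by $E^2$.

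Both $y$ and $T$ commute with $N$, and $T=2N+O(g)$. So $[T,[T,y]]=O(g^2)$, and

$$\beta\big(f(\mathcal L_0)y\big)=g\big[f(4)Y+f(-4)Y^\dagger\big]+O(g^2).$$

Hence $\Sigma=-\frac14g^2\langle\mathrm{ad}_{Y^\dagger}Y\rangle_\theta+O(g^3)$, with the average taken at $g=0$.

A kink forbids pair creation on its two adjacent sites, which contributes $-\frac12$ to this average. It can also hop by two bonds through a three-kink state, with amplitude $-\frac14$ in each direction. The total is $-\frac12-\frac12\cos2\theta=-\cos^2\theta$, which proves (11).

## 6. Elimination of multi-kink states

### 6.1. Three estimates for the two-body problem

Consider $L=e+\chi(|x|+K)$ on odd functions, in either of two settings:

- on the momentum circle, with $e=\epsilon+O(h^2)$;
- on the momentum line, with $e=p^2$.

The self-adjoint kernel $K$ belongs to a bounded family of smooth functions, with a fixed compact support in the second case. The operator $L$ has compact resolvent.

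Let $\Pi$ be the spectral projector onto $L\le E$, with $E$ bounded. Let $\eta$ be a smooth even cutoff, constant near infinity, on whose support $e-E\ge d_0>0$. Then

$$\|\eta\Pi\|\le C\chi, \tag{30}$$

$$\langle(1-\eta)\phi,(L-E)(1-\eta)\phi\rangle\le C\chi^2\|\phi\|^2\qquad\text{for }\phi=\Pi\phi. \tag{31}$$

Also, for any kernel $K'$ of the same class,

$$\langle\phi,K'\phi\rangle=o(1)\qquad(\chi\to0), \tag{32}$$

uniformly over normalized eigenfunctions $\phi$ of $L$ with bounded eigenvalue.

To prove (30), note that $[|x|,\eta]$ is bounded, because $\big||x|-|x'|\big|\le|x-x'|$. The operator $\tilde L=\max(e,E+d_0)+\chi|x|$ is at least $E+d_0$, and

$$Z=\tilde L\eta\Pi-\eta\Pi L=\chi\big([|x|,\eta]-\eta K\big)\Pi=O(\chi).$$

Hence $\eta\Pi=\int_0^\infty e^{-s\tilde L}Ze^{sL}\Pi\,ds=O(\chi/d_0)$.

For (31), put $\phi_1=(L-E)\phi$, which again lies in the range of $\Pi$. The left side equals

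$$\langle\phi,\phi_1\rangle-2\operatorname{Re}\langle\eta\phi,\phi_1\rangle+\langle\eta\phi,\eta\phi_1+[L,\eta]\phi\rangle.$$

The first term is nonpositive. The others are $O(\chi^2)\|\phi\|^2$ by (30), applied to $\eta$ and to a slightly wider cutoff.

For (32), take a sequence of eigenfunctions with $\chi\to0$, along which $\Theta$ converges and the eigenvalue tends to some $E$. Testing against smooth functions shows that any weak limit satisfies $(e-E)\phi=0$. The limiting $e$ is analytic and nonconstant, so the weak limit is zero. The operators $K'$ are compact and form a precompact set, and (32) follows.

### 6.2. Proof of Theorem 1

Put $L_2=PH'(\Theta)P$. Choose $\eta$ equal to $1$ where $\epsilon\ge E_{\rm th}-2\gamma$, and to $0$ where $\epsilon\le E_{\rm th}-3\gamma$. Let $\phi=P\phi$ and $\xi=Q\xi$. By (25) and (26), for any fixed $\nu>0$,

$$2|\langle\xi,H'\phi\rangle|\le Ch\|N^{1/2}\xi\|\big(\|\eta\phi\|+h\|\phi\|\big)\le\nu\langle\xi,T\xi\rangle+C_\nu\big(h^2\|\eta\phi\|^2+h^4\|\phi\|^2\big).$$

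On the range of $Q$ we have $H'\ge(1-Ch)T$ and $T\ge E_{\rm th}$. Taking $\nu$ small, we obtain

$$H'(\Theta)\ge\big(L_2-Ch^2\eta^2-Ch^4\big)\oplus(E_{\rm th}-\gamma). \tag{33}$$

The first block has compact resolvent. Together with (25), this proves the discreteness statement.

By the min–max principle, a level of $H'(\Theta)$ below $E_{\rm th}-\gamma$ is at least the corresponding eigenvalue of the first block. Every level is at most the corresponding eigenvalue of $L_2$. It is therefore enough to show that the eigenvalues of both operators below $E_{\rm th}-\delta/2$ equal $\lambda_n+o(h^2)$.

Interpolate linearly between $L_2$ and $L_2-Ch^2\eta^2$. By the Hellmann–Feynman formula and (30), these eigenvalues move by $O(h^4)$.

Next, (27) and (28) give

$$L_2=\epsilon_h+\chi\big(|x|+R-[\epsilon,S]\big)+h^2K_2+O(h^3),$$

with the remainder bounded in norm. The commutator $[|x|,S]$ has a smooth kernel. Conjugation with the unitary $e^{\chi S}$ therefore yields

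$$e^{-\chi S}L_2\,e^{\chi S}=\mathcal B+h^2K'+O(h^3),$$

where $K'$ is smooth uniformly in $\Theta$. Interpolate between $\mathcal B$ and $\mathcal B+h^2K'$. By (32), the eigenvalues move by $o(h^2)$. All the estimates are uniform in $n$ and $\Theta$, so Theorem 1 is proved.

## 7. Weak coupling expansion

We prove (16) for $\lambda_n$, with the smaller error $O(\chi^{5/2})$. Theorem 2 then follows from Theorem 1. We work in the energy range of Theorem 2 with $\delta$ replaced by $\delta/2$.

### 7.1. Reduction to the Airy operator

Following Chester, Friedman and Ursell [19], define an odd increasing function $p(\theta)$ by

$$\frac{p^3}3-\zeta p=\int_0^\theta(\epsilon_h-E)\,d\theta. \tag{34}$$

By (14), the critical values of the two sides agree, so $p$ is a diffeomorphism with $p(\theta_a)=p_a=\sqrt\zeta$. For $|\Theta|<\Theta_m$, the normal form theorem for two merging critical points [19] shows that $p$ and $\zeta$ stay smooth in $(E,h)$ down to $E=\epsilon_h(0)$. Both $\dot p=dp/d\theta$ and $d\zeta/dE=\theta_a/p_a$ are bounded above and away from zero.

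The kernel of $|x|$ is $-2\partial_\theta\partial_{\theta'}\log|\sin\frac{\theta-\theta'}2|$ on the circle, and $-2\partial_p\partial_{p'}\log|p-p'|$ on the line. Fix a symmetric interval inside $(-\pi,\pi)$ that contains $[-\theta_a,\theta_a]$ with a margin. For $f=F\circ p$ supported there, we have on that interval

$$(\mathcal B-E)f=\dot p\cdot\big[(L_E-\zeta)F\big]\circ p,\qquad L_E=p^2+\chi(|x|+\mathcal R), \tag{35}$$

$$\dot p(\theta)\dot p(\theta')\,\mathcal R\big(p(\theta),p(\theta')\big)=R(\theta,\theta')+2\partial_\theta\partial_{\theta'}\log\frac{p(\theta)-p(\theta')}{\sin\frac{\theta-\theta'}2}. \tag{36}$$

We extend $\mathcal R$ to a smooth kernel of compact support, keeping its symmetries. By (35), the quadratic forms of $\mathcal B-E$ at $f$ and of $L_E-\zeta$ at $F$ are equal.

The function $\mathcal S$ of (14) can be written as

$$\mathcal S(E)=\frac{\mathcal R(p_a,p_a)-\mathcal R(p_a,-p_a)}{4\zeta}. \tag{37}$$

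To see this, evaluate the last term of (36) at two points. At $(\theta_a,\theta_a)$ it equals $\frac13\{p,\theta\}-\frac16$, where $\{p,\theta\}$ is the Schwarzian derivative. At $(\theta_a,-\theta_a)$ it equals $\dot p^2/(2\zeta)-1/(2\sin^2\theta_a)$. Expanding (34) to fourth order at $\theta_a$ gives

$$2p_a\dot p^2=\epsilon_h',\qquad \{p,\theta\}=\tfrac14(\log\epsilon_h')''+\frac{\dot p^2}{4\zeta}.$$

Substitution gives (37). Its numerator is even in $p_a$ and vanishes at $p_a=0$, so $\mathcal S$ is Lipschitz in $E$ down to $\zeta=0$.

### 7.2. Numbering of the levels

On odd functions, $p^2+\chi|x|$ has the eigenvalues $\chi^{2/3}z_n$. By (32) and the Hellmann–Feynman formula, the eigenvalues of $L_E$ are $\mu_n(E)=\chi^{2/3}z_n+o(\chi)$.

Choose $\eta$ to vanish near $[-\theta_a,\theta_a]$, with $1-\eta$ supported strictly inside the interval of Section 7.1. Multiply the span of the first $n$ eigenfunctions of $\mathcal B$ or of $L_E$ by $1-\eta$, and transfer it to the other variable. From (30), (31) and (35) we obtain

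$$\lambda_n\le E\ \Longrightarrow\ \mu_n(E)\le\zeta(E)+C\chi^2,\qquad \mu_n(E)\le\zeta(E)-C\chi^2\ \Longrightarrow\ \lambda_n<E.$$

For $|\Theta|<\Theta_m$, the first implication at $\zeta=0$ shows that $\lambda_1>\epsilon_h(0)$. Setting $E=\lambda_n$ in both gives

$$\zeta(\lambda_n)=\chi^{2/3}z_n+o(\chi). \tag{38}$$

In a bounded range, the numbers $\chi^{2/3}z_n$ are at least $c\chi$ apart, with $c>0$. Hence any eigenvalue $\lambda$ of $\mathcal B$ with $\zeta(\lambda)=\chi^{2/3}z_n+o(\chi)$ must be $\lambda_n$.

### 7.3. The second-order term

Choose $E$ so that $\zeta=\chi^{2/3}z_n+d\chi^2$, with a bounded parameter $d$. Let

$$u(x)=\text{const}\cdot\operatorname{sgn}(x)\,\mathrm{Ai}\big(\chi^{-2/3}(\chi|x|-\zeta)\big),\qquad u'(0+)=1.$$

Then $u_0=u(0+)=-d\chi+O(\chi^3)$.

For $x>0$, the derivative of $u'^2+(\zeta-\chi x)u^2$ is $-\chi u^2$. This gives $\|u\|^2\ge2/\chi$. It also gives $|u'|\le C$ up to $x=\zeta/\chi$, beyond which $|u'|$ decreases. Duhamel's formula now yields

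$$|u(x)|\le C(1+|x|),\qquad \Big|u(x)-\frac{\sin p_ax}{p_a}\Big|\le C\chi(1+|x|)^4. \tag{39}$$

The Fourier transform of $u$ is $F(p)=G(p)-G(-p)$, where $G(p)=\int_0^\infty ue^{-ipx}dx$. These functions satisfy

$$i\chi G'+(p^2-\zeta)G=-1-iu_0p,\qquad (p^2-\zeta+\chi|x|)F=-2iu_0p. \tag{40}$$

In the first equation, the homogeneous solution has modulus one, and $G\to0$ at infinity. Solve it from $p=\pm\infty$ and integrate repeatedly by parts. On the support of $\eta$, this gives $G=-(p^2-\zeta)^{-1}+O(\chi)$ in every Sobolev norm. The leading term is even, so $\eta F=O(\chi)$ in every Sobolev norm.

Take the trial function $f=[(1-\eta)F]\circ p$. It has $\|f\|\ge c\chi^{-1/2}$. Write $(\mathcal B-E)f=i\chi\rho$, where $\rho$ is real and odd.

By (39), a smooth kernel applied to $f$ gives a function bounded in every $C^k$. Together with (35), (40) and the bound on $\eta F$, this shows that $\rho$ is bounded in every $C^k$ on the circle. Where $\eta=0$, the same relations give

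$$\frac{\rho}{\dot p}=2dp-\frac{\mathcal R(p,p_a)-\mathcal R(p,-p_a)}{2p_a}+O(\chi|p|).$$

The factor $|p|$ in the remainder follows from oddness. By (37) and the intermediate value theorem, some $d=\mathcal S(E)+O(\chi)$ makes $\rho(\pm\theta_a)=0$.

Now $\epsilon_h-E$ is $\theta^2-\theta_a^2$ times a smooth function bounded away from zero. So $f_1=\rho/(\epsilon_h-E)$ is bounded in $C^1$, even as $\theta_a\to0$. Consequently

$$(\mathcal B-E)(f-i\chi f_1)=-i\chi^2(|x|+R)f_1=O(\chi^2)\quad\text{in }L^2.$$

Thus $\mathcal B$ has an eigenvalue within $O(\chi^{5/2})$ of $E$. By Section 7.2 it is $\lambda_n$. This proves Theorem 2.

### 7.4. The two expansions

With $t_n=\frac{3\pi}2(n-\frac14)$, the Airy zeros satisfy $z_n=t_n^{2/3}\big[1+\frac5{48}t_n^{-2}+O(t_n^{-4})\big]$. The second term cancels the last term of $\mathcal S$ in (14), and (16) becomes (17).

For fixed $n$, inversion of (14) gives

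$$E=\epsilon_h(0)+e_2^{1/3}\zeta+\frac{e_4}{5e_2^{4/3}}\zeta^2+\Big(\frac{e_6}{7e_2^2}-\frac{4e_4^2}{25e_2^3}\Big)\zeta^3+O(\zeta^4+h^2\zeta).$$

At $\zeta=h=0$, equation (34) gives

$$p=e_2^{1/3}\Big[\theta+\frac{e_4}{5e_2}\theta^3+\Big(\frac{e_6}{7e_2}-\frac{e_4^2}{25e_2^2}\Big)\theta^5+\dots\Big].$$

Inserting this into (36) and (37), we find

$$\mathcal S\big|_{\zeta=h=0}=\frac12\partial_p\partial_{p'}\mathcal R(0,0)=e_2^{-4/3}\Big[\frac r2+\frac{4e_6}{7e_2}-\frac{2e_4^2}{5e_2^2}\Big].$$

These formulas turn (16) into (18).

## 8. Discussion

We have established weak confinement of kinks for the infinite Ising chain throughout the ordered phase, and have found the bound-spinon spectrum through order $h_z^2$. Multi-fermion states enter through two quantities of the integrable chain: the kink self-energy (10) and the nonlinear susceptibility $\sigma''(0)$. The first shifts all levels. The second matters at this order only for $n\sim1/h_z$.

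The argument rests on the fact that every Taylor coefficient of the dressed Hamiltonian leaves both vacua invariant, although the false vacuum is not a ground state at $h_z>0$. The decomposition (25) therefore extends to any order.

Several questions remain open.

- The constants are not uniform as $h_x\to1$, so the theorems do not prove the corresponding IFT expansions.
- Theorem 1 also covers the double-well, flat-band and crossover regimes of [4], as far as they lie below $E_{\rm th}-\delta$. We have not derived closed second-order formulas for the eigenvalues of (12) in those regimes.
- Formula (10) is exact for all $0<h_x<1$, but we have reduced it to elementary functions only at small $h_x$.
- Above $E_{\rm th}$, bound-spinons are expected to decay, and the variational method used here gives no information on their widths.
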